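\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand\R{\mathbb R}
\newcommand\ep{\varepsilon}
\newcommand\bu{\mathbf u}
\newcommand\bU{\mathbf U}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cR{\mathcal R}
\newcommand\dhalf{\partial_t^{1/2}}
\renewcommand\Re{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title[Dissipative Boussinesq systems from Navier--Stokes]
{Justification of Dissipative Boussinesq Systems from the
Free-Surface Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
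We study two-dimensional long waves of small amplitude on a viscous fluid
over a no-slip bottom, when damping, dispersion and nonlinearity are of the
same size. For waves generated from rest by a spatially analytic forcing,
we solve the Navier--Stokes equations on the Boussinesq time scale. We show
that the solution is approximated, with the accuracy known for an ideal
fluid, by the Boussinesq systems with a half-derivative in time as damping
term. We deduce the validity of the one-way model of Kakutani and Matsuuchi,
and we prove that no dissipation of Burgers type gives a valid approximation.
\end{abstract}

\maketitle

\section{Introduction}

Long waves of small amplitude in a horizontal channel of ideal fluid are
described by the systems of Bona, Chen and Saut \cite{BCS},
\begin{equation}\label{abcd}
\begin{split}
&\eta_t+u_x+(\eta u)_x+au_{xxx}-b\eta_{xxt}=0,\\
&u_t+\eta_x+uu_x+c\eta_{xxx}-du_{xxt}=0.
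\end{split}
\end{equation}
Here $\eta$ is the elevation of the surface, $u$ is a horizontal velocity,
and the depth at rest and the acceleration of gravity are equal to one. We
always assume that $a+b+c+d=\frac13$ and that one of the following conditions
of linear well-posedness holds:
$$
(C1)\quad b,d\ge0,\ \ a,c\le0;\qquad\qquad (C2)\quad b,d\ge0,\ \ a=c>0.
$$

In a laboratory channel, damping matters as much as nonlinearity and
dispersion \cite{BPS}. Chen and Goubet \cite{CG} asked which mass-conserving
term should be added to \eqref{abcd} so that each wave number loses the
correct amount of energy. They studied the right-hand sides
\begin{equation}\label{local}
(\nu_1\eta_{xx},\ \nu_2u_{xx}),
\end{equation}
with $\nu_1=\nu_2=1$ (complete dissipation) or $\nu_1=0$, $\nu_2=1$ (partial
dissipation), and proved for many of these systems that small solutions
decay like $t^{-1/4}$ in $L^2$.

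We answer their question by starting from the equations which the models are
meant to replace. In the domain $0<z<h:=1+\eta(x,t)$, the velocity
$\bu=(u,w)$ and the deviation $p$ of the pressure from its value at rest
satisfy
\begin{equation}\label{NS}
\begin{aligned}
&\bu_t+\bu\cdot\nabla\bu+\nabla p=\nu\Delta\bu+Fe_1,
 \qquad\nabla\cdot\bu=0,\qquad \bu|_{z=0}=0,\\
&\eta_t+u\eta_x=w,\qquad
(p-\eta)\mathbf n=\nu(\nabla\bu+\nabla\bu^T)\mathbf n\qquad\text{at }z=h,
\end{aligned}
\end{equation}
where $\mathbf n=(-\eta_x,1)$. The fluid is at rest for $t\le0$. It is set in
motion by the horizontal force $F(x,t)$, which is equivalent to a surface
pressure $P$ with $F=-P_x$. The model which we justify is
\begin{equation}\label{model}
\begin{split}
&\eta_t+u_x+(\eta u)_x+au_{xxx}-b\eta_{xxt}=0,\\
&u_t+\eta_x+uu_x+c\eta_{xxx}-du_{xxt}+\sqrt\nu\,\dhalf u=F+cF_{xx},
\end{split}
\end{equation}
where $\dhalf u(t)=\pi^{-1/2}\int_0^t(t-t')^{-1/2}u_t(t')\,dt'$. Its one-way
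counterparts are
\begin{equation}\label{KM}
\partial_tA_\pm\pm\partial_x\Big(A_\pm+\frac16\partial_x^2A_\pm
+\frac34A_\pm^2\Big)+\frac{\sqrt\nu}2(\mp\partial_x)^{1/2}A_\pm=\pm\frac F2,
\end{equation}
where the symbol of $(\mp\partial_x)^{1/2}$ is the principal square root of
$\mp i\xi$. The wave number $\xi$ is thus damped at the rate
$(\nu|\xi|/8)^{1/2}$.

These damping terms are not new. They express the friction in the bottom
boundary layer, which Keulegan \cite{Keu} used to compute the attenuation of
solitary waves. Equation \eqref{KM} was obtained by Kakutani and Matsuuchi
\cite{KM} in 1975. Two-way systems were obtained by Liu and Orfila \cite{LO},
Dutykh and Dias \cite{DD} and Le Meur \cite{LM}. They use the velocity above
the layer, which moves the nonlocal term to the first equation. The decay of
solutions of one-way models of this kind is studied in \cite{CDDG,CDG}. All
these derivations are formal expansions. To our knowledge, no solution of
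\eqref{NS} had been shown to follow any of the models on their natural time
scale.

For $\nu=0$, long-wave models were justified by Kano and Nishida \cite{KN}
for analytic data, and in \cite{Craig,SW,BCL} for Sobolev data. The inviscid
limit with a free surface was established by Masmoudi and Rousset \cite{MR}
and Wang and Xin \cite{WX}, in the absence of a no-slip wall. With such a
wall, it was established in a half-space by Sammartino and Caflisch
\cite{SC}, for analytic data. These viscous results concern times of order
one, on which the layer has no effect at leading order on the outer flow.
Rigorous long-wave limits for viscous films \cite{BN,films} belong to another
regime, where viscosity acts across the whole depth.

Let $\ep$ be the amplitude and $\ep^{-1/2}$ the wavelength. The nonlinear and
dispersive terms in \eqref{model} have size $\ep^{5/2}$ and act on times of
order $\ep^{-3/2}$. The damping has the same size when $\nu\sim\ep^{5/2}$. We
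take
$$
F(x,t)=\ep^{3/2}F_*(\ep^{1/2}x,\ep^{1/2}t),
$$
where $F_*$ is real and smooth, vanishes for $t\notin[0,1]$, and has a Fourier
transform in $x$ which satisfies, for some $\rho>0$,
\begin{equation}\label{H}
|\partial_t^l\widehat F_*(\xi,t)|\le C_le^{-\rho|\xi|},\qquad l=0,1,2,\dots
\end{equation}
No smallness is required of $F_*$. The profile sent to the right is
$A_0(x)=\frac12\int F_*(x+t,t)\,dt$. Any profile with an exponentially
decaying transform, such as a solitary wave, is produced by
$F_*=2\chi(t)A_0(x-t)$ with $\int\chi=1$. We denote by
$\bar u=h^{-1}\int_0^hu\,dz$ the mean velocity.

\begin{thm}\label{main}
There is $T>0$, depending only on $F_*$ and $a,b,c,d$, with the following
property. For every $\gamma>0$ there are $\ep_\gamma,C_\gamma>0$ such that,
if $0<\ep\le\ep_\gamma$ and $0<\nu\le\gamma^2\ep^{5/2}$, then for
$t\le T\ep^{-3/2}$:
\begin{itemize}
\item problem \eqref{NS} has a classical solution of finite energy which
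vanishes for $t\le0$, and $|\eta|+|\bu|\le C_\gamma\ep$;
\item system \eqref{model} has a classical solution $(\eta^B,u^B)$ which
vanishes for $t\le0$, and
\begin{equation}\label{error}
\|\eta-\eta^B\|_{L^\infty_x}+\|\bar u-u^B\|_{L^\infty_x}\le C_\gamma\ep^2.
\end{equation}
\end{itemize}
\end{thm}

\begin{thm}\label{oneway}
In the same setting, equations \eqref{KM} have solutions $A_\pm$ which vanish
for $t\le0$ and satisfy, for $t\le T\ep^{-3/2}$,
$$
\|\eta-A_+-A_-\|_{L^\infty_x}+\|\bar u-A_++A_-\|_{L^\infty_x}
\le C_\gamma\ep^{3/2}.
$$
\end{thm}

The relative error $O(\ep)$ in \eqref{error} is the one which \cite{BCL} gives
for an ideal fluid at such times. Since $T$ does not depend on $\gamma$, the
damping may be arbitrarily strong compared with the other two effects. By
contrast, the terms \eqref{local} lead to an error as large as the wave,
however their coefficients are fitted.

\begin{cor}\label{nolocal}
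Let $\nu=\gamma^2\ep^{5/2}$ and $A_0\not\equiv0$. For each $\ep$, take any
$\nu_1,\nu_2\ge0$ and any bounded solution $(\eta^L,u^L)$ of \eqref{abcd}
with right-hand side \eqref{local} on $\R\times(\ep^{-1/2},T\ep^{-3/2})$.
Then, with the supremum taken over this set,
$$
\liminf_{\ep\to0}\ \ep^{-1}\sup\big(|\eta-\eta^L|+|\bar u-u^L|\big)>0.
$$
\end{cor}

The theorems have three limitations. The constant $T$ is not arbitrary, the
motion starts from rest, and the forcing is analytic in $x$. Concerning the
last one, the Reynolds number of the layer is at least of order
$\ep^{-1/2}/\gamma$, and boundary layers at high Reynolds number can be
unstable in Sobolev spaces \cite{Gre}.

The proof does not use a matched expansion. We write the solution as a series
whose $n$-th term has wave numbers at most $n\ep^{1/2}$ and may grow at a rate
proportional to $n\ep^{3/2}$. One integration in time then compensates one
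derivative, at the cost of a factor which the amplitude absorbs. The norms are
introduced in Section~\ref{sec2}. Section~\ref{sec3} treats the linear problem
in the maximum norm, uniformly in the viscosity. The series is summed in
Section~\ref{sec4}. In Section~\ref{sec5} we compute the friction on the bottom
and prove Theorem~\ref{main}. Theorem~\ref{oneway} and
Corollary~\ref{nolocal} are proved in Section~\ref{sec6}.

In all that follows,
$$
k=|\xi|,\qquad k_0=\ep^{1/2},\qquad \omega=(k\tanh k)^{1/2},\qquad
\sigma=\Lambda\ep,\qquad T=\rho/(2\Lambda),
$$
where $\Lambda\ge1$ is a large constant. The positive constants $C$ and $\beta$
may depend on $F_*,a,b,c,d$, but never on $\ep,\nu,\gamma$ or $\Lambda$. We
choose $\Lambda$ first, and then $\ep_\gamma$ so that $\sigma$ and
$\nu/(\sigma k_0)\le\gamma^2\ep$ are as small as needed.

\section{Notations and Preparations}\label{sec2}

\subsection{The equations on a fixed strip}

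We use $y=z/h\in[0,1]$ as vertical variable, and from now on
$\nabla=(\partial_x,\partial_y)$. With $\mu=y\eta_x/h$, the physical gradient
becomes $D=(D_x,D_z)=(\partial_x-\mu\partial_y,\,h^{-1}\partial_y)$. As in
Beale \cite{Beale}, we choose unknowns $\bU=(U,V)$ which remain divergence
free:
$$
u=U/h,\qquad w=V+\mu U.
$$
With $W=V-y\eta_t$, the momentum equation reads
\begin{equation}\label{mom}
\bu_t+u\bu_x+h^{-1}W\bu_y+Dp=\nu(D_x^2+D_z^2)\bu+Fe_1,
\end{equation}
and \eqref{NS} is equivalent to
\begin{equation}\label{flat}
\begin{aligned}
&\bU_t-\nu\Delta\bU+\nabla p=Fe_1+f,\qquad\nabla\cdot\bU=0,
\qquad\bU|_{y=0}=0,\\
&\nu(U_y+V_x)=g_1,\qquad p-2\nu V_y=\eta+g_2,\qquad\eta_t=V
\qquad\text{at }y=1,
\end{aligned}
\end{equation}
where
\begin{equation}\label{fg}
\begin{split}
f&=(\bU-\bu)_t-u\bu_x-h^{-1}W\bu_y+(\nabla-D)p
   +\nu(D_x^2+D_z^2)\bu-\nu\Delta\bU,\\
g_1&=\nu\big[U_y+V_x-(1-\eta_x^2)(D_zu+D_xw)-2\eta_x(D_zw-D_xu)\big],\\
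g_2&=\nu\big[2D_zw-2V_y-\eta_x(D_zu+D_xw)\big].
\end{split}
\end{equation}
Let $\cB$ stand for any polynomial in $y$, $\eta_x$ and $h^{-1}$. Using
$h^{-1}-1=-\eta/h$ and expanding, we see that $f$ is a finite sum of terms of
the following types, understood componentwise:
\begin{align}
&\cB\,\partial_x^i\eta\,\bU_t,\quad\cB\,\partial_x^i\eta\,\nabla p,\quad
\cB\,\partial_x^i\eta_t\,U\qquad(i\le1),\label{t1}\\
&\nu\cB\,\partial_x^i\eta\,\nabla^l\bU\qquad(l\le2,\ i+l\le3),\label{t2}\\
&u\bu_x,\quad h^{-1}W\bu_y.\label{t3}
\end{align}
Similarly, $g=(g_1,g_2)$ is a finite sum of traces at $y=1$ of
\begin{equation}\label{t4}
\nu\cB\,\partial_x^i\eta\,\nabla^l\bU\qquad(l\le1,\ i+l\le2).
\end{equation}

\subsection{Graded functions}

Let $\theta_0=\pi/12$. For $|\theta|<\theta_0$, let $\Gamma_\theta$ be the
circular arc from $0$ to $1$ on which $\arg(y/(1-y))=\theta$, so that
$\Gamma_0=[0,1]$. Every chord of $\Gamma_\theta$, oriented from $0$ to $1$, has
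argument at most $\theta_0$ in modulus. All functions of $y$ will be
holomorphic in the open lens swept out by these arcs, and continuous on each
closed lens $\bigcup_{|\theta|\le\theta_1}\Gamma_\theta$, $\theta_1<\theta_0$.
For $n\ge1$ we set
$$
|f|_n=\sup_\theta\Big(1-\frac{|\theta|}{\theta_0}\Big)^{n-1}
\|f\|_{L^\infty(\Gamma_\theta)},
$$
and we define $|f|_n'$ in the same way with $L^1(\Gamma_\theta)$. The use of
complex sectors at a wall comes from \cite{SC}, and the weights are those of
Nagumo \cite{Nag}. In the variable $\log(y/(1-y))$ the arcs are horizontal
lines and $Z=y(1-y)\partial_y$ is the ordinary derivative. Cauchy's formula on
discs of radius $(\theta_0-|\theta|)/(n_2+1)$ therefore gives the second of the
inequalities
\begin{equation}\label{nagumo}
|fg|_{n_1+n_2}\le|f|_{n_1}|g|_{n_2},\qquad
|fZg|_{n_1+n_2}\le Cn_2|f|_{n_1}|g|_{n_2}.
\end{equation}
Both remain true with primes on the product and on $g$, because $|y(1-y)|$
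varies by a bounded factor on these discs.

To integers $n\ge1$ and $j\in\mathbb Z$ we attach the numbers
\begin{gather*}
m=nk_0,\qquad\lambda=\sigma m,\qquad N=n(1+|j|),\qquad M=Nk_0,\\
Q=M+\nu k^2,\qquad Q_\sigma=\sigma M+\nu k^2,\qquad H=M+kQ_\sigma.
\end{gather*}
Fix $\varphi\in C_c^\infty(-1,1)$ with $\sum_j\varphi(\cdot-j)=1$, and let
$\tau$ be the variable dual to $t$.

\begin{defi}
A graded function is a sequence $f=(f_n)_{n\ge1}$ of functions of $(x,y,t)$,
$t\in\R$, such that $\widehat f_n$ is supported in $|\xi|\le m$. It is causal
if every $f_n$ vanishes for $t\le0$. Products are defined by
$(fg)_n=\sum_{n_1+n_2=n}f_{n_1}g_{n_2}$. Let $f_{n,j}$ be the result of
applying the Fourier multiplier $\varphi(\tau/m-j)$ to
$e^{-\lambda t}\widehat f_n$. For a weight $\varpi(n,j,\xi)$, $q\in\{1,4\}$ and
$2\le K\le100$, we set
$$
\|f\|_\varpi=\sum_{n,j}e^{\rho n/2}N^Kk_0^{1-1/q}
\Big\|\varpi\sup_t|f_{n,j}|_n\Big\|_{L^q_\xi}.
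$$
\end{defi}

In the time variable, this is a rescaled norm of Sj\"ostrand's algebra
\cite{Sjo}. We omit $\varpi$ when $\varpi=1$, and we write $\|f\|_\flat$ when
moreover $K=2$. The norm built on $|\cdot|_n'$ is denoted by $\|f\|'_\varpi$.
Unless otherwise stated, $q=4$ and $K=100$. By H\"older's inequality on
$|\xi|\le m$, for $0\le\delta\le\frac12$,
\begin{equation}\label{holder}
\|f\|_{(k_0/k)^\delta}\text{ with exponents }(1,K-1)\ \le\
C\|f\|\text{ with exponents }(4,K).
\end{equation}

For $t\le T\ep^{-3/2}$ we have $\lambda t\le\rho n/2$. Hence, for these times
and $y\in[0,1]$,
\begin{equation}\label{sum}
\sum_n\|f_n\|_{L^\infty_x}\le C\|f\|,\qquad
\sum_n\|f_n\|_{L^2_x}\le Ck_0^{-1/2}\|f\|.
\end{equation}
The first bound holds for both values of $q$, and the second for $q=4$.
Summation respects products and derivatives. A graded solution of one of our
equations, in which every term has finite norm, thus gives a classical solution
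for $t\le T\ep^{-3/2}$. Here $h^{-1}$ means $1+\sum_{i\ge1}(-\eta)^i$, and $F$
is graded by restricting $\widehat F$ to the sets $m-k_0\le|\xi|<m$.

\begin{lem}\label{prod}
For $\varpi\in\{1,M,Q_\sigma^{1/2}\}$,
\begin{gather*}
\|fg\|_\varpi\le C\big(\|f\|_\varpi\|g\|_\flat+\|f\|_\flat\|g\|_\varpi\big),\\
\|fZg\|\le Ck_0^{-1}\|f\|\,\|g\|_M,\qquad \|g_t\|+\|g_x\|\le C\|g\|_M.
\end{gather*}
The same holds with primes on the left-hand sides and on $g$.
\end{lem}

\begin{proof}
The product of the pieces $(n_1,j_1)$ and $(n_2,j_2)$ has its time spectrum in
an interval of length $2m$ centered at $j_1m_1+j_2m_2$. It contributes to at
most four values of $j$, and for these $N\le3(N_1+N_2)$. Suppose that
$N_1\le N_2$. Then $N\le6N_2$ and $k\le k_2+N_1k_0$. Since
$\nu k_0^2\le\sigma k_0$, it follows that $N^K\varpi\le CN_1N_2^K\varpi_2$. We
apply \eqref{nagumo} and Young's inequality $L^1_\xi*L^q_\xi\subset L^q_\xi$.
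Passing from $L^1_\xi$ to $L^q_\xi$ in the first factor costs at most $CN_1$.
The case $N_2\le N_1$ is symmetric, and summation gives the first bound. The
second is obtained in the same way, since $n_2\le M_2/k_0$. The third is
Bernstein's inequality.
\end{proof}

\subsection{Multipliers in time}\label{mult}

Fix $n$ and $\xi$. A symbol $\cM(s)$, possibly operator-valued, acts on $f_n$
through the Fourier multiplier $\cM(\lambda+i\tau)$ applied to
$e^{-\lambda t}\widehat f_n$. Thus $s$ is $\partial_t$ and $\sqrt s$ is
$\dhalf$. If $\cM$ is holomorphic and of polynomial growth for
$\Re s>\lambda/2$, it preserves causality by the Paley--Wiener theorem.

Let $S_0$ be either $\lambda+\nu k^2$ or $\lambda$. We use a standard dyadic
partition $1=\sum_S\chi_S(\tau)$, $S\in\{S_0,2S_0,4S_0,\dots\}$. Here
$\chi_{S_0}$ is supported in $|\tau|\le2S_0$, and the other $\chi_S$ in
$S/2\le|\tau|\le2S$. We call $\chi_S\cM$ the block $S$ of $\cM$. Let $\cD_S$ be
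the $S/8$-neighborhood of $\lambda+i\operatorname{supp}\chi_S$. For
$s\in\cD_S$,
\begin{equation}\label{sector}
S/4\le|s+S_0-\lambda|\le4S,\qquad|\arg(s+S_0-\lambda)|\le2\pi/3.
\end{equation}
If $\cM$ is holomorphic and bounded by $B$ on $\cD_S$, Cauchy's estimates and
two integrations by parts bound the kernel of $\chi_S\cM$ by
$CBS(1+S|t|)^{-2}$. So this kernel satisfies
\begin{equation}\label{kernel}
\|\cdot\|_{L^1_t}\le CB,\qquad\|\cdot\|_{L^\infty_t}\le CBS.
\end{equation}

Symbols with poles near the imaginary axis will be handled by the following
form of Herglotz's representation theorem.

\begin{lem}\label{herglotz}
Let $E$ be holomorphic with $\Re E\ge0$ for $\Re s>s_0$, and let $sE(s)\to1$ as
$s\to+\infty$. Then $E(s)=\int_\R(s-s_0-i\tau)^{-1}d\pi(\tau)$ for a
probability measure $\pi$. In particular, $E$ is the Laplace transform of a
function bounded by $e^{s_0t}$.
\end{lem}

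\section{Estimates for the linear system}\label{sec3}

\subsection{The Stokes problem}

Let $\xi\ne0$, $\kappa^2=k^2+s/\nu$ and $\nabla=(i\xi,\partial_y)$. Consider
\begin{equation}\label{stokes}
\begin{aligned}
&\nu(\kappa^2-\partial_y^2)\bU+\nabla p=f,\qquad\nabla\cdot\bU=0,
\qquad\bU(0)=0,\\
&\nu(U'+i\xi V)(1)=g_1,\qquad(p-2\nu V')(1)=g_2.
\end{aligned}
\end{equation}
Let $\Phi(s)$ be the value of $-V(1)$ when $f=0$ and $g=(0,1)$. In this
subsection, $|\cdot|_\infty$ is the maximum norm on one arc $\Gamma_\theta$.
The constants do not depend on $\theta$.

\begin{lem}\label{resolvent}
There is $C_0$ such that, for $|\arg\kappa|\le\pi/3$ and
$|\kappa|\ge\max(C_0,k/2)$, problem \eqref{stokes} has a unique solution. It is
holomorphic in $\kappa$, and
\begin{gather}
\nu\sum_{i=0}^2|\kappa|^{2-i}|\partial_y^i\bU|_\infty+|\nabla p|_\infty
\le C\big(|f|_\infty+|\kappa||g_1|+k|g_2|\big),\label{r1}\\
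|V(1)|\le\frac{C\tanh k}{\nu|\kappa|^2}\big(|f|_\infty+(1+k)|g|\big),
\label{r2}\\
\beta\omega^2\le\nu|\kappa|^2|\Phi|\le C\omega^2.\label{r3}
\end{gather}
Moreover, $\Re\Phi\ge0$ if $\Re s\ge0$.
\end{lem}

\begin{proof}
Write $\bU=(\psi',-i\xi\psi)$ and
$$
[\psi,p]=(1+k)|\psi|_\infty+\sum_{i=0}^2|\kappa|^{-i}|\psi^{(i+1)}|_\infty
+\frac{|\nabla p|_\infty}{\nu|\kappa|^2}.
$$
The left side of \eqref{r1} is at most $C\nu|\kappa|^2[\psi,p]$. The
functionals
$$
B_1=(1+k)\psi(0),\quad B_2=\psi'(0),\quad
B_3=\frac{(\psi''+k^2\psi)(1)}\kappa,\quad
B_4=\frac{(i\xi p-2\nu k^2\psi')(1)}{\nu\kappa^2}
$$
are bounded by $C[\psi,p]$. The boundary conditions are $B_1=B_2=0$,
$B_3=g_1/(\nu\kappa)$ and $B_4=i\xi g_2/(\nu\kappa^2)$.

\emph{A particular solution.} For $|\arg z|\le\pi/3$, let
$$
\cK_zf(y)=\frac1{2z}\int_0^ye^{-z(y-y')}f(y')\,dy'
+\frac1{2z}\int_y^1e^{-z(y'-y)}f(y')\,dy'.
$$
Along the arc, both exponentials are bounded by $e^{-\beta|z||y-y'|}$, because
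$\pi/3+\theta_0<\pi/2$. Hence
$$
(z^2-\partial_y^2)\cK_zf=f,\qquad
|z\cK_zf|_\infty+|\partial_y\cK_zf|_\infty\le C(1+|z|)^{-1}|f|_\infty.
$$
Set
$$
p_0=-i\xi\cK_kf_1-\partial_y\cK_kf_2,\qquad
\Psi=i\xi\cK_kf_2-\partial_y\cK_kf_1,\qquad
\psi_0=\frac{\Psi+\partial_y\cK_\kappa\Psi'}{\nu\kappa^2}.
$$
Then $f-\nabla p_0=(\Psi',-i\xi\Psi)$, $\nu(\kappa^2-\partial_y^2)\psi_0=\Psi$
and $\nu\psi_0'=\cK_\kappa\Psi'$. So $(\psi_0,p_0)$ solves the differential
equations, and $\nu|\kappa|^2[\psi_0,p_0]\le C|f|_\infty$.

\emph{Homogeneous solutions.} When $f=0$, the equations reduce to
$(\partial_y^2-k^2)(\partial_y^2-\kappa^2)\psi=0$, with
$i\xi p=\nu(\psi'''-\kappa^2\psi')$ and $p'=i\xi\nu(\kappa^2\psi-\psi'')$. Let
$\phi(y)=\int_0^ye^{-k(y-y')-\kappa y'}dy'$. Then
$$
\phi(0)=0,\qquad\phi'=e^{-\kappa y}-k\phi,\qquad
|\phi(y)|\le C|\kappa|^{-1}e^{-\beta k|y|}.
$$
It follows that the four solutions
$$
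\psi_1=\frac{\cosh k(1-y)}{(1+k)\cosh k},\qquad\psi_2=\phi(y),\qquad
\psi_3=\phi(1-y),\qquad\psi_4=\frac{\sinh ky}{k\cosh k}
$$
satisfy $[\psi_l,p_l]\le C$. With $r=k/\kappa$ we find, uniformly in $k$,
$$
\big(B_i(\psi_l)\big)_{i,l}=
\begin{pmatrix}
1&0&0&0\\
-\frac{k\tanh k}{1+k}&1&0&\frac1{\cosh k}\\
0&0&-1-r&2r\\
0&0&r^2-r&-1-r^2
\end{pmatrix}+O(|\kappa|^{-1}).
$$
The displayed matrix has determinant $\Delta(r)=1+r+3r^2-r^3$. This cubic has
a root in $(3,4)$. Its other two roots have negative sum and positive product,
so they lie in $\Re r<0$. Since $\Re r\ge0$ and $|r|\le2$, we have
$|\Delta(r)|\ge\beta$. For large $C_0$ the full matrix therefore has a bounded
inverse. This gives existence, uniqueness, holomorphy and \eqref{r1}, and also
\eqref{r2} when $g=0$.

Now let $f=0$. The coefficient of $\psi_1$ is then
$O((|B_3|+|B_4|)/|\kappa|)$. Also $\psi_3(1)=0$ and
$(1+k)|\psi_2(1)|\le C/|\kappa|$. Solving for the coefficient of $\psi_4$, we
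obtain
$$
\psi(1)=\frac{\tanh k}k\left(\frac{(r-r^2)B_3-(1+r)B_4}{\Delta(r)}
+O\Big(\frac{|B_3|+|B_4|}{|\kappa|}\Big)\right).
$$
This proves \eqref{r2} and \eqref{r3}. Finally, for $g=(0,1)$, we multiply
\eqref{stokes} by $\overline\bU$ and integrate over $[0,1]$. The result is
$\overline\Phi=s\|\bU\|_{L^2}^2+\frac\nu2\|\nabla\bU+\nabla\bU^T\|_{L^2}^2$,
which gives the last claim.
\end{proof}

\subsection{The motion of the surface}

In the rest of this section $S_0=\lambda+\nu k^2$. By \eqref{sector} and the
smallness of $\nu/\lambda$, Lemma~\ref{resolvent} applies on each $\cD_S$, where
$\nu|\kappa|^2$ is comparable to $S$. It also applies for $\Re s>\lambda/2$.
The waves are carried by the scalar symbol $E=(s+\Phi)^{-1}$. Put
$$
e_S=\frac1\lambda\quad\text{if }S\ge\omega,\qquad
e_S=\frac S{\omega^2}+\frac{S^4}{\lambda\omega^4}\quad\text{if }S<\omega.
$$
Since $S\ge\lambda$, summing geometric series gives
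\begin{equation}\label{eS}
e_S\le\frac2\lambda,\qquad
\sum_S\Big(\frac\omega S+\frac{\omega^2}{S^2}\Big)e_S\le\frac C\lambda.
\end{equation}

\begin{lem}\label{wave}
If $\cM$ is holomorphic and bounded by $B$ on $\cD_S$, the kernel of
$\chi_S\cM E$ satisfies
$$
\|\cdot\|_{L^1_t}\le CBe_S,\qquad
\|\cdot\|_{L^\infty_t}\le CB\min(1,S^2/\omega^2).
$$
\end{lem}

\begin{proof}
By Lemmas~\ref{resolvent} and~\ref{herglotz} with $s_0=\lambda/2$, the kernel of
$E(\lambda+i\tau)$ is bounded by $e^{-\lambda t/2}1_{t\ge0}$. Together with
\eqref{kernel}, this gives the bounds $CB/\lambda$ and $CB$ for every $S$. If
$S<\omega$, we apply these bounds and \eqref{kernel} to the three terms of
$$
E=\Phi^{-1}-s\Phi^{-2}+s^2\Phi^{-2}E,
$$
using $|s|\le CS$ and $|\Phi|^{-1}\le CS/\omega^2$ on $\cD_S$.
\end{proof}

\subsection{The linear estimate}

Solutions and data are measured by
\begin{align*}
k_0\|(\bU,p,\eta)\|_X&=\|\bU\|_Q+\|\bU_y\|_{\sqrt{\nu Q}}+\nu\|\bU_{yy}\|
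+\|\nabla p\|+\|\eta\|_H,\\
k_0\|(f,g)\|_Y&=\|f\|+\|g\|_{\sqrt{Q_\sigma/\nu}}.
\end{align*}

\begin{pro}\label{linear}
For given causal graded functions $f,g$, the linear problem \eqref{flat} has a
causal graded solution. Its $n$-th term depends only on $F_n,f_n,g_n$, and
$$
\|(\bU,p,\eta)\|_X\le C\ep+C\sigma^{-1}\|(f,g)\|_Y.
$$
\end{pro}

\begin{proof}
Fix $n,j,\xi$. If $|j|\le1$, then $M\le2m$. If $|j|\ge2$, then $|\tau|$ is
comparable to $M$ on the spectrum of $f_{n,j}$, so only a bounded number of
blocks meet this spectrum, all with $S$ comparable to $Q$. In both cases, the
blocks which occur satisfy
$$
\beta Q_\sigma\le S\le CQ,\qquad Q\le C(m+S).
$$
Let $\langle\bU,p\rangle=Q|\bU|_n+\sqrt{\nu Q}|\bU_y|_n+\nu|\bU_{yy}|_n
+|\nabla p|_n$. By \eqref{r1}, the solution of \eqref{stokes} satisfies on
$\cD_S$
\begin{equation}\label{r4}
\langle\bU,p\rangle\le C\frac QS\Big(|f|_n+\sqrt{S/\nu}\,|g_1|+k|g_2|\Big).
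\end{equation}
Let $(\bU^1,p^1)$ solve \eqref{stokes} with data $(f,g)$, and let $(\bU^2,p^2)$
solve it with $f=0$, $g=(0,1)$. By linearity we may treat $(f,g)$ and $F$
separately. All the symbols below preserve causality.

\emph{The case $F=0$.} The kinematic condition is $s\eta=V^1(1)-\Phi\eta$, so
the solution is
$$
\eta=E\,V^1(1),\qquad(\bU,p)=(\bU^1,p^1)+\eta\,(\bU^2,p^2).
$$
Let $\cF=\sup_t\big(|f_{n,j}|_n+\sqrt{Q_\sigma/\nu}\,|g_{n,j}|\big)$. By
\eqref{r4} and \eqref{kernel}, the contribution of $(\bU^1,p^1)$ to
$\sup_t\langle\bU_{n,j},p_{n,j}\rangle$ is at most
$$
C\sum_S\frac QS\Big(\frac S{Q_\sigma}\Big)^{1/2}\cF
\le C\frac Q{Q_\sigma}\cF\le\frac C\sigma\cF.
$$
Since $1+k\le C\sqrt{Q_\sigma/\nu}$, \eqref{r2} and Lemma~\ref{wave} bound the
block $S$ of $\eta_{n,j}$ by $Ce_SS^{-1}(\tanh k)\cF$. In the same way, by
\eqref{r4} and \eqref{eS}, the contribution of $\eta(\bU^2,p^2)$ is at most
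$$
C\sum_S(m+S)\frac{\omega^2}{S^2}e_S\cF\le C\frac{m+\omega}\lambda\cF
\le\frac C\sigma\cF.
$$
It remains to bound $H|\eta_{n,j}|$. Recall that $\tanh k\le\min(1,\omega)$ and
$\omega\le k\le m$. First,
$kQ_\sigma\sum_Se_S/S\le Ck/\lambda\le C/\sigma$. Second,
$M\sum_Se_S\,\omega/S\le C/\sigma$. This follows from \eqref{eS} if $|j|\le1$,
and from $M\le CS$ if $|j|\ge2$. Taking the $L^4_\xi$ norm and summing over $n,j$
completes this case.

\emph{The case $f=g=0$.} Write $\widehat F=-i\xi\widehat P$. The solution is
$$
\eta=-\Phi EP,\qquad(\bU,p+P)=sEP\,(\bU^2,p^2).
$$
Let $\cF=\int|F_{n,j}|\,dt$. By \eqref{H} and integration by parts in time,
\begin{equation}\label{FL1}
\cF\le C_l\,\ep k_0^{-1}e^{-\rho n}(1+|j|)^{-l}\qquad\text{for every }l.
\end{equation}
The constants do not depend on $\Lambda$, because $\lambda\le m$ and $F$ is
causal. We now use the $L^\infty_t$ bound of Lemma~\ref{wave}, with \eqref{r3}
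and \eqref{r4}. Since $|F_{n,j}|\le Cm\cF$, we get
\begin{gather*}
|\eta_{n,j}|\le C\sum_S\frac{\omega^2}{kS}\min\Big(1,\frac{S^2}{\omega^2}\Big)\cF
\le C\cF,\\
\langle\bU_{n,j},p_{n,j}\rangle\le CQ\log(2+Q/\omega)\,\cF.
\end{gather*}
Here $Q+H\le Ck_0N^3$ and $\omega\ge\beta k/N$. So both $H|\eta_{n,j}|$ and
$\langle\bU_{n,j},p_{n,j}\rangle$ are at most $Ck_0N^4\log(2+k_0/k)\cF$. The
logarithm has norm at most $Cm^{1/4}$ in $L^4(|\xi|\le m)$, and \eqref{FL1}
gives $\|(\bU,p,\eta)\|_X\le C\ep$.
\end{proof}

\section{Nonlinear Theory}\label{sec4}

\begin{lem}\label{nonlinear}
Let $(\bU,p,\eta)$ be graded, with $\nabla\cdot\bU=0$, $\bU|_{y=0}=0$ and
$\eta_t=V|_{y=1}$. If $\alpha:=\|(\bU,p,\eta)\|_X\le\sigma$, then
\begin{equation}\label{uW}
\|\bu\|_M+\|V\|+\Big\|\frac W{y(1-y)}\Big\|\le Ck_0\alpha,
\end{equation}
and the functions \eqref{fg} satisfy $\|(f,g)\|_Y\le C\alpha^2$.
\end{lem}

\begin{proof}
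The definition of the norm gives, for $l\le2$ and $i\le3$,
\begin{equation}\label{basic}
\begin{gathered}
\|\eta\|+\|\eta_x\|+\|\partial_x^i\eta\|_\flat\le C\alpha,\qquad
\|\nabla^l\bU\|\le C(k_0/\nu)^{l/2}\alpha,\\
\|\bU_t\|+\|\nabla p\|\le Ck_0\alpha.
\end{gathered}
\end{equation}
By Lemma~\ref{prod}, a product of $r$ factors is bounded by $C^r$ times a sum
of $r$ terms. In each term, one factor carries the full weighted norm and the
others carry $\|\cdot\|_\flat$. Since $\alpha$ is small, this also applies to
the power series $\cB$.

We shall use three inequalities between the weights:
\begin{align}
M(1+k)&\le H/\sigma,\label{w1}\\
\nu(k_0/\nu)^{l/2}k^i&\le CH\qquad(l\le2,\ i+l\le3),\label{w2}\\
\sqrt{\nu Q_\sigma}\,(k_0/\nu)^{l/2}k^i&\le CH\qquad(l\le1,\ i+l\le2).
\label{w3}
\end{align}
The first is clear. It suffices to check the other two for the extreme values of
$i$, recalling that $\nu\le k_0\le1$ and $k\le M$. For $i=0$ the left sides are
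at most $2M$. For the largest $i$, we use
$H\ge k+kQ_\sigma\ge k+\nu k^3$ and its consequences
$H\ge k\sqrt{Q_\sigma}\ge\sqrt\nu k^2$ and $H\ge\sqrt{\nu Q_\sigma}k^2$.

The difference $\bu-\bU$ consists of terms $\cB\,\partial_x^i\eta\,U$ with
$i\le1$. By \eqref{w1},
$\|\bu\|_M\le Ck_0\alpha(1+\alpha/\sigma)\le Ck_0\alpha$. Next,
$V=-\int_0^yU_x$. The function $W=V-yV|_{y=1}$ vanishes at both ends of each
arc, and $W_y=-U_x-V|_{y=1}$. This proves \eqref{uW}. It also gives
$\|\eta_t\|+\|\eta_{xt}\|\le Ck_0\alpha$.

By \eqref{basic}, \eqref{uW} and Lemma~\ref{prod}, the terms \eqref{t1} and
\eqref{t3} have norm at most $Ck_0\alpha^2$.

Consider a term \eqref{t2}. If the full norm falls on $\nabla^l\bU$ or on a
factor of $\cB$, we use $\nu\|\nabla^l\bU\|\le Ck_0\alpha$. If it falls on
$\partial_x^i\eta$, then \eqref{basic} and \eqref{w2} give the bound
$C\alpha\|\eta\|_H\le Ck_0\alpha^2$.

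Consider finally a term \eqref{t4}. Including the factor $\nu$, the weight is
$\sqrt{\nu Q_\sigma}$. If it falls on $\nabla^l\bU$, we use
$\sqrt{\nu Q_\sigma}(1+k)\le CQ$ and $Q_\sigma\le Q$. If it falls on
$\partial_x^i\eta$, or on a factor $\eta$ or $\eta_x$ of $\cB$, we use
\eqref{basic} and \eqref{w3}. In each case the result is at most
$Ck_0\alpha^2$.
\end{proof}

\begin{thm}\label{exist}
If $\Lambda$ is large enough, problem \eqref{flat}--\eqref{fg} has a causal
graded solution with $\|(\bU,p,\eta)\|_X\le C\ep$.
\end{thm}

\begin{proof}
The functions $f$ and $g$ are at least quadratic, so their $n$-th terms involve
only terms of the solution of index less than $n$. Hence
Proposition~\ref{linear} defines the solution recursively. Let $\alpha_n$ be the
norm of its truncation to indices at most $n$, with $\alpha_0=0$. As long as
$\alpha_n\le\sigma$, Lemma~\ref{nonlinear} applied to this truncation gives
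$$
\alpha_{n+1}\le C_1\ep+\frac{C_2}{\Lambda\ep}\,\alpha_n^2.
$$
If $\Lambda\ge\max(2C_1,4C_1C_2)$, then $\alpha_n\le2C_1\ep$ for all $n$.
\end{proof}

The terms of the solution are real, by the uniqueness in
Lemma~\ref{resolvent}. In view of \eqref{sum}, this proves the first part of
Theorem~\ref{main}.

\section{Application to the Boussinesq systems}\label{sec5}

We write $f=O_q(\ep^r)$ if $\|f\|\le C_{\gamma,\Lambda}\ep^r$ for the Lebesgue
exponent $q$ and some $K\ge50$. Each derivative in $x$ or $t$, and each use of
$Z$ or of \eqref{holder}, lowers $K$ by one. The total loss in what follows is
less than $50$. Dyadic blocks now refer to $S_0=\lambda$.

Orders add in products, and $O_4$ implies $O_1$. The operators $\partial_x$ and
$\partial_t$ gain a factor $\ep^{1/2}$. The operator $W\partial_y$ gains
$\ep^{3/2}$ by \eqref{uW}, and so does $\sqrt\nu\dhalf$ by \eqref{kernel}. We
also note that
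\begin{equation}\label{small}
\sum_S\sqrt{\nu/S}\le C\sqrt{\nu/\lambda}\le C\gamma\ep^{1/2},
\end{equation}
and that, by \eqref{holder},
\begin{equation}\label{sing}
\text{the multiplier }\sqrt{\nu/k}\text{ maps }O_4(\ep^r)\text{ to }
O_1(\ep^{r+1}).
\end{equation}
A bar denotes the integral over $0\le y\le1$, and $\tilde u=u-\bar u$. The
kinematic condition gives the exact identity
\begin{equation}\label{mass}
\eta_t+(h\bar u)_x=0.
\end{equation}

\subsection{The pressure}

\begin{lem}\label{pressure}
Let $\Pi=\int_y^1V_x\,dy'$. Then $\Pi=O_4(\ep^2)$,
$\nu u_y|_{y=1}=O_4(\ep^4)$, and
\begin{equation}\label{hor}
u_t+uu_x+h^{-1}Wu_y+\eta_x+\Pi_t=\nu h^{-2}u_{yy}+F+O_4(\ep^{7/2}).
\end{equation}
\end{lem}

\begin{proof}
By Theorem~\ref{exist}, \eqref{uW} and \eqref{basic},
$$
\eta,\,u=O_4(\ep),\qquad V,\,w,\,\mu,\,\nu\bu_{yy}=O_4(\ep^{3/2}),\qquad
\nu\bu_y=O_4(\ep^{5/2}).
$$
Therefore $\nu D_x\bu=O_4(\ep^4)$ and $\nu D_x^2\bu=O_4(\ep^{9/2})$. Since
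$D_zw=-D_xu$, we also have $\nu D_zw=O_4(\ep^4)$ and
$\nu D_z^2w=-\nu D_xD_zu=O_4(\ep^3)$. The two stress conditions now show that
$\nu u_y$ and $p-\eta$ are $O_4(\ep^4)$ at $y=1$. The vertical component of
\eqref{mom} gives $p_y=-V_t+O_4(\ep^3)$. Hence
$p=\eta+\int_y^1V_t\,dy'+O_4(\ep^3)$ and
$D_xp=\eta_x+\Pi_t+O_4(\ep^{7/2})$. We insert this into the horizontal
component of \eqref{mom}.
\end{proof}

\subsection{The boundary layer}

Put $v=u+\Pi-\Pi|_{y=0}$ and multiply \eqref{hor} by $h^2$. Since
$\Pi_{yy}=U_{xx}$, we obtain
\begin{equation}\label{heat}
v_t-\nu v_{yy}=G+\cR,\qquad v|_{y=0}=0,\qquad
g_*:=\nu v_y|_{y=1}=O_4(\ep^4),
\end{equation}
where $G$ does not depend on $y$ and
\begin{equation}\label{R}
\cR=(1-h^2)\tilde u_t-h^2\mathcal C+O_4(\ep^{7/2}),\qquad
\mathcal C=u\tilde u_x+\tilde u\bar u_x+h^{-1}W\tilde u_y.
\end{equation}
In particular, $\cR=O_4(\ep^{5/2})$. The stress on the bottom is
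$$
\Sigma=\nu u_y|_{y=0}=\nu v_y|_{y=0}=O_4(\ep^{5/2}).
$$

Let $\kappa_0=\sqrt{s/\nu}$ and $\Theta(y)=\cosh\kappa_0(1-y)/\cosh\kappa_0$,
so that $\bar\Theta=\kappa_0^{-1}\tanh\kappa_0$. On $\cD_S$ and on every arc,
\begin{equation}\label{theta}
\|\Theta\|_{L^1(\Gamma_\theta)}+|\bar\Theta|+|\Theta(1)|\le C\sqrt{\nu/S}.
\end{equation}
The deviation $\tilde u$ is as large as $\bar u$ on the bottom. The next lemma
shows that it is smaller by a factor $\ep$ in the mean, throughout the long time
interval.

\begin{lem}\label{thin}
For $q=1$ we have $\|\tilde u\|_M'\le C_{\gamma,\Lambda}\ep^{5/2}$, and hence
$\|\tilde u\|'\le C_{\gamma,\Lambda}\ep^2$.
\end{lem}

\begin{proof}
The Green function $\mathcal G(y,y')$ of \eqref{heat} is symmetric, and equals
$(\nu\kappa_0)^{-1}\Theta(y')\sinh\kappa_0y$ when $y$ precedes $y'$ on the arc.
It is bounded by $C|\nu\kappa_0|^{-1}e^{-\beta|\kappa_0||y-y'|}$, so its
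$L^1_y$ norm is at most $C/S$ on $\cD_S$. Let
$v^*=\int_0^1\mathcal G(y,y')\cR\,dy'+\mathcal G(y,1)g_*$. The blocks which
occur satisfy $S\ge\beta\sigma M$. So \eqref{kernel}, followed by \eqref{R},
\eqref{uW} and Lemma~\ref{prod}, gives
\begin{equation}\label{vstar}
\|v^*\|_M'\le\frac C\sigma\big(\|\cR\|'+\|g_*\|\big)
\le\frac C\Lambda\|\tilde u\|_M'+C_{\gamma,\Lambda}\ep^{5/2}.
\end{equation}
We have $v=s^{-1}(1-\Theta)G+v^*$. Taking the mean and eliminating $G$ gives
$$
v-\bar v=\cM(\bar v-\overline{v^*})+v^*-\overline{v^*},\qquad
\cM=\frac{\bar\Theta-\Theta}{1-\bar\Theta}.
$$
Here $v-\bar v=\tilde u+O_4(\ep^2)$ and $\bar v=h\bar u+O_4(\ep^2)$. By
\eqref{theta} and \eqref{small}, $\cM$ is bounded from $\|\cdot\|_M$ to
$\|\cdot\|'_M$. Therefore
$$
\|\tilde u\|_M'\le\|\cM(h\bar u)\|_M'+C\|v^*\|_M'+C_{\gamma,\Lambda}\ep^{5/2}.
$$
We split $\cM(h\bar u)$ into blocks. Those with $S\ge k$ act on $h\bar u$ with
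total norm at most $C\sqrt{\nu/k}$. In those with $S<k$ we use \eqref{mass},
that is, $h\bar u=-s\eta/(i\xi)$. They then act on $\eta$ with total norm at
most $C\sum_{S<k}\sqrt{\nu/S}\,S/k\le C\sqrt{\nu/k}$. By \eqref{sing},
$\|\cM(h\bar u)\|_M'\le C_{\gamma,\Lambda}\ep^{5/2}$. Since $\|\tilde u\|_M'$ is
finite by \eqref{uW}, the lemma follows from \eqref{vstar} when $\Lambda$ is
large.
\end{proof}

\begin{lem}\label{friction}
There is a graded function $\zeta(x,t)$, not necessarily causal, such that
$$
\Sigma=\sqrt\nu\,\dhalf\bar u+\zeta_x+O_1(\ep^{7/2}),\qquad
\zeta=O_1(\ep^2),\qquad\zeta_t=O_1(\ep^{7/2}).
$$
\end{lem}

\begin{proof}
Integrating \eqref{heat} against $\Theta$ and against $1$ gives
$$
\Sigma=\bar\Theta G+\int_0^1\Theta\cR\,dy+\Theta(1)g_*,\qquad
s\bar v+\Sigma-g_*=G+\bar\cR.
$$
Eliminating $G$, we get
$$
\Sigma=\frac{s\bar\Theta}{1-\bar\Theta}\,\bar v
+\frac{\Theta(1)-\bar\Theta}{1-\bar\Theta}\,g_*-\int_0^1\cM\cR\,dy.
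$$
On $\cD_S$, the first symbol equals $\sqrt{\nu s}+\nu$ up to an error at most
$C\nu\sqrt{\nu/S}$. Moreover $\bar v=\bar u+O_4(\ep^2)$. By \eqref{theta} and
\eqref{small}, the first two terms add up to
$\sqrt\nu\dhalf\bar u+O_4(\ep^{7/2})$.

The block $S$ of the last term is an operator of norm at most $C\sqrt{\nu/S}$
applied to $\cR=O_4(\ep^{5/2})$. By \eqref{sing}, the blocks with $S\ge k$ add up
to $O_1(\ep^{7/2})$. We define $\zeta_x$ as the sum of the blocks with $S<k$,
which is empty unless $k>\lambda$. Then $\zeta$ and $\zeta_t$ are obtained from
$\cR$ by operators of norm at most
$$
\frac Ck\sqrt{\frac\nu\lambda}\le\frac C\lambda\sqrt{\frac\nu k}
\qquad\text{and}\qquad
C\sum_{S<k}\frac Sk\sqrt{\frac\nu S}\le C\sqrt{\frac\nu k},
$$
respectively. We conclude by \eqref{sing}, since $\lambda\ge\ep^{3/2}$.
\end{proof}

\subsection{The error estimate}

\begin{lem}\label{modellin}
The linear part of \eqref{model} has an inverse which acts on
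$e^{-\lambda t}\widehat f_n$ by convolution with a matrix bounded by
$Ce^{-\lambda t}1_{t\ge0}$, uniformly in $\xi$ and $\nu$.
\end{lem}

\begin{proof}
As in \cite{CG}, let
$$
\omega_1=\frac{1-a\xi^2}{1+b\xi^2},\qquad
\omega_2=\frac{1-c\xi^2}{1+d\xi^2},\qquad
\vartheta=(\omega_1/\omega_2)^{1/2}.
$$
The linear system with right-hand side $(f_1,f_2)$ reads
$$
\mathcal A\begin{pmatrix}\eta\\ \vartheta u\end{pmatrix}
=\begin{pmatrix}f_1/(1+b\xi^2)\\ \vartheta f_2/(1+d\xi^2)\end{pmatrix},\qquad
\mathcal A=\begin{pmatrix}s&i\xi\omega_2\vartheta\\
i\xi\omega_2\vartheta&s+\frac{\sqrt{\nu s}}{1+d\xi^2}\end{pmatrix}.
$$
For $\Re s>0$, the Hermitian part of $\mathcal A^{-1}$ is positive, and
$s\mathcal A^{-1}\to I$ as $s\to+\infty$. By Lemma~\ref{herglotz} and
polarization, the entries of $\mathcal A^{-1}$ are Laplace transforms of
functions bounded by $2$. It remains to see that $\vartheta/(1+d\xi^2)$ and
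$1/(\vartheta(1+b\xi^2))$ are bounded. Their squares are
$$
\Big(\frac{1-a\xi^2}{1-c\xi^2}\Big)^{\pm1}\frac1{(1+b\xi^2)(1+d\xi^2)}.
$$
These are bounded under (C2) because $a=c$, and under (C1) because
$b+d\ge\frac13$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
We first solve \eqref{model}. By Lemma~\ref{modellin} and \eqref{FL1}, the linear
response to $F+cF_{xx}$ has norm at most $C\ep$. The response to a term
$\partial_xf$ has norm at most $C\sigma^{-1}\|f\|$, because
$k/\lambda\le1/\sigma$. The recursion of Theorem~\ref{exist} thus yields a causal
graded solution with $\|(\eta^B,u^B)\|\le C\ep$.

Next we integrate \eqref{hor} in $y$. We have
$uu_x+h^{-1}Wu_y=\bar u\bar u_x+\mathcal C$, and Lemma~\ref{thin} gives
$\bar{\mathcal C}=O_1(\ep^{7/2})$. The same lemma gives
$$
V=-\partial_x\Big(hy\bar u+h\int_0^y\tilde u\Big)=-y\bar u_x+O_1(\ep^{5/2}),
$$
so that $\bar\Pi=\int_0^1yV_x\,dy=-\frac13\bar u_{xx}+O_1(\ep^3)$. The mean of
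the viscous term is $-\Sigma+O_4(\ep^{7/2})$. Put $\eta^*=\eta+\zeta$. By
Lemma~\ref{friction} and \eqref{mass},
\begin{align*}
&\eta^*_t+\bar u_x+(\eta^*\bar u)_x=O_1(\ep^{7/2}),\\
&\bar u_t+\eta^*_x+\bar u\bar u_x-\tfrac13\bar u_{xxt}
+\sqrt\nu\,\dhalf\bar u=F+O_1(\ep^{7/2}).
\end{align*}
We pass to general $a,b,c,d$ as in \cite{BCS,BCL}. Set
$u^*=\bar u-(a+b)\bar u_{xx}$, and apply $1-b\partial_x^2$ to the first equation
and $1+c\partial_x^2$ to the second. Each $\partial_x^2$ gains a factor $\ep$,
and $a+b+c-\frac13=-d$. Hence $(\eta^*,u^*)$ satisfies \eqref{model} up to
$O_1(\ep^{7/2})$.

Let $\mathcal E=(\eta^*-\eta^B,\,u^*-u^B)$ and $q=1$. Both pairs have norm at
most $C\ep$ when $\ep$ is small. We subtract the two systems and use
Lemmas~\ref{modellin} and~\ref{prod}. Since $\lambda\ge\ep^{3/2}$,
$$
\|\mathcal E\|\le\frac{C\ep}\sigma\|\mathcal E\|+C_{\gamma,\Lambda}\ep^2.
$$
For large $\Lambda$ this gives $\mathcal E=O_1(\ep^2)$. Since $\eta^*-\eta$ and
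$u^*-\bar u$ are also $O_1(\ep^2)$, \eqref{error} follows from \eqref{sum}. None
of the conditions imposed on $\Lambda$ involves $\gamma$, so $T$ does not depend
on $\gamma$.
\end{proof}

\section{One-way equations and local dissipations}\label{sec6}

\begin{proof}[Proof of Theorem~\ref{oneway}]
We write $\cN_q(\ep^r)$ for the sum of a function $O_q(\ep^{r+3/2})$ and a
function which is $O_q(\ep^r)$ when $\sup_t$ is replaced by $\int dt$ in the
norm. By \eqref{FL1}, $F=\cN_4(\ep)$. Lemma~\ref{prod}, \eqref{holder} and
\eqref{kernel} apply equally when one factor is measured in $L^1_t$. The linear
propagators of \eqref{KM} have modulus at most one, so the corresponding Duhamel
operators map $\cN_q(\ep^r)$ to $O_q(\ep^r)$. As before, we obtain causal graded
solutions with $\|A_\pm\|\le C\ep$.

Take $\Lambda$ large enough for Section~\ref{sec5} to apply also to
$a=c=\frac16$, $b=d=0$. For this system let $\eta_\pm=\frac12(\eta^B\pm u^B)$ and
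$L_\pm=\partial_t\pm\partial_x$. Adding the equations \eqref{model} gives
\begin{multline}\label{plus}
L_+\eta_++\tfrac16\partial_x^3\eta_++\tfrac32\eta_+\partial_x\eta_+
+\tfrac12\sqrt\nu\,\dhalf\eta_+=\tfrac12F+\cN_4(\ep^2)\\
+\tfrac12\big(\eta_-\partial_x\eta_++\eta_+\partial_x\eta_-
+\eta_-\partial_x\eta_-+\sqrt\nu\,\dhalf\eta_-\big).
\end{multline}
There is a symmetric equation for $\eta_-$, and so $L_\pm\eta_\pm=\cN_4(\ep)$.

On $\cD_S$ we have $|\sqrt s+\sqrt{-i\xi}|\ge\beta\sqrt S$. Hence, by
\eqref{small},
$$
\sqrt\nu\big(\dhalf-(-\partial_x)^{1/2}\big)\eta_+
=\frac{\sqrt\nu}{\sqrt s+\sqrt{-i\xi}}\,L_+\eta_+=\cN_4(\ep^{3/2}).
$$
Each of the four coupling terms in \eqref{plus} is a product $f_+f_-$ with
$$
f_\pm=O_4(\ep^{r_\pm}),\qquad L_\pm f_\pm=\cN_4(\ep^{r_\pm}),\qquad
r_++r_-=\tfrac52,
$$
where $f_+=1$ and $r_+=0$ in the last two. Let $J=(\ep^{3/2}+2\partial_x)^{-1}$.
Its symbol is at most $\ep^{-1}(k_0/k)^{1/2}$, and
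$f_-=(\ep^{3/2}+L_+-L_-)Jf_-$. By \eqref{holder},
\begin{align*}
f_+f_-&=L_+(f_+Jf_-)-(L_+f_+)Jf_--f_+JL_-f_-+\ep^{3/2}f_+Jf_-\\
&=L_+O_1(\ep^{3/2})+\cN_1(\ep^{3/2}).
\end{align*}
We subtract these four corrections $O_1(\ep^{3/2})$ from $\eta_+$. This changes
the dispersive, nonlinear and damping terms by $O_1(\ep^3)$. The corrected
function therefore solves the equation of $A_+$ up to $\cN_1(\ep^{3/2})$. The
absorption argument used for $\mathcal E$ gives $\eta_+-A_+=O_1(\ep^{3/2})$. The
same holds for $\eta_--A_-$, and we conclude by \eqref{error} and \eqref{sum}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nolocal}]
Suppose that the supremum is $o(\ep)$ along a sequence $\ep\to0$. Divide all
unknowns by $\ep$, and regard them as functions of $X=\ep^{1/2}(x-t)$ and
$t'=\ep^{3/2}t<T$. By \eqref{error}, $(\eta^L-\eta^B,u^L-u^B)\to0$ uniformly. By
\eqref{sum}, $\eta^B$ and $u^B$ are bounded in
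$L^\infty_{t'}(L^2_X\cap L^\infty_X)$. The first equation of \eqref{model} gives
$\partial_X(u^B-\eta^B)\to0$ in distributions. Along a subsequence, $\eta^B$ and
$u^B$ thus have the same weak limit $A$.

Add the two equations of \eqref{model} and divide by $\ep^{5/2}$. The
first-order linear terms become $\partial_{t'}(\eta^B+u^B)$. The dispersive and
nonlinear terms become derivatives, with bounded constant coefficients, of linear
and quadratic expressions in the unknowns. The damping term becomes
$\gamma(\ep\partial_{t'}-\partial_X)^{1/2}u^B$. It tends to
$\gamma(-\partial_X)^{1/2}A$ in distributions. Indeed, by causality we may set
$u^B=0$ for $t'>T$, and then apply Plancherel's theorem. The forcing is
supported in $0\le t'\le\ep$ and tends to $2A_0(X)\delta(t')$.

Do the same for $(\eta^L,u^L)$ and subtract. On $0<t'<T$ we obtain
$$
\ep^{-1/2}(\nu_1+\nu_2)\big(A_{XX}+o(1)\big)\longrightarrow
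-\gamma(-\partial_X)^{1/2}A
$$
in distributions. Along a further subsequence, $\ep^{-1/2}(\nu_1+\nu_2)$ tends to
some $\nu_*\in[0,\infty]$. If $\nu_*=\infty$, then $A_{XX}=0$. Otherwise
$(\nu_*\xi^2-\gamma\sqrt{-i\xi})\widehat A=0$, and the factor does not vanish for
$\xi\ne0$. In both cases $A=0$, since $A$ is square integrable.

The limit of the summed equation \eqref{model} on $t'<T$ now says that
$2A_0(X)\delta(t')$ is the $X$-derivative of a bounded function, namely the weak
limit of the quadratic terms. This is impossible, because $A_0\not\equiv0$.
\end{proof}

\end{document}
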